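\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Coherent systems]{Non-rational moduli spaces of coherent systems on curves of genus one}
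\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coherent system, moduli space, elliptic curve, rationality, Brauer group}
\subjclass[2020]{Primary: 14H60; Secondary: 14E08, 14F22}

\begin{abstract}
We show that moduli spaces of coherent systems with fixed determinant on a curve of genus one need not be rational over their field of definition. If the rank, the degree and the number of sections are all divisible by $4$, the moduli space attached to the generic elliptic normal curve is unirational but not stably rational, and not even retract rational. There are also such examples over $\QQ$. For a very general complex elliptic curve it follows that the natural action of the automorphisms of the polarized curve on the moduli space is not stably linearizable.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Let $C$ be a smooth projective geometrically connected curve of genus one over a field $K$ of characteristic $0$. A {\it coherent system of type $(n,d,k)$} on $C_{\bar K}$ is a vector bundle $E$ of rank $n$ and degree $d$ together with a $k$-dimensional space $V$ of sections of $E$. It is {\it $\alpha$-stable}, where $\alpha$ is a real parameter, if
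$$
\frac{\deg E' + \alpha \dim V'}{\rk E'} < \frac{d+\alpha k}{n}
$$
for all proper non-zero subsystems $(E',V')$. Given a line bundle $N$ of degree $d$ on $C$, the $\alpha$-stable systems with $\det E \simeq N$ are parametrized by a quasi-projective $K$-variety $G(\alpha;n,N,k)$. Throughout we suppose that
$$
n \geq 2, \qquad 0<k<d, \qquad \alpha>0, \qquad (n-k)\alpha<d.
$$
By \cite{ln1} the moduli space is then non-empty and smooth of dimension $k(d-k)$.

For $K=\CC$, Hern\'andez Ruip\'erez and Tejero Prieto \cite{ht} used Fourier--Mukai transforms to bound the number of birational types of moduli spaces of coherent systems. Lange and Newstead \cite[section 8]{ln2} proved that $G(\alpha;n,N,k)$ is rational if $\gcd(n,d)=1$, if $\gcd(n,d)=2$ and $k=1$, or if $k<n$ and $\gcd(n-k,d)=1$. They ended their paper by raising the possibility that it is always rational.

In this paper we show that this is false over the field of definition of the pair $(C,N)$. Recall that a variety is {\it retract rational} if the identity map of some dense open subset factors through an open subset of an affine space. Stably rational varieties are retract rational \cite{sa1}. Let $\cH_d$ be the irreducible variety parametrizing the elliptic normal curves of degree $d$ in $\PP^{d-1}_{\CC}$.

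\medskip\noindent
{\bf Theorem \ref{generic}.}
{\it Suppose that $4$ divides $\gcd(n,d,k)$. Let $C$ be the generic elliptic normal curve of degree $d$, defined over $K=\CC(\cH_d)$, and let $N=\cO_C(1)$. Then $G(\alpha;n,N,k)$ is unirational over $K$, but not retract rational over $K$. In particular it is not stably rational over $K$.}

\medskip
The first case is $(n,d,k)=(4,8,4)$. Some condition on $\gcd(n,d,k)$ is needed, since for $\gcd(n,d,k)=1$ the moduli space is stably rational over every $K$ (Proposition \ref{unirat}). Theorem \ref{generic} is deduced from a local statement (Theorem \ref{local}), which also gives examples over $p$-adic fields and an explicit example over $\QQ$ (Corollary \ref{arith}).

Over the complex numbers the same obstruction takes an equivariant form. Write $\Aut(C,N)$ for the finite group of automorphisms $\gamma$ of the curve $C$ with $\gamma^*N\simeq N$. It acts on the moduli space.

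\medskip\noindent
{\bf Theorem \ref{equiv}.}
{\it Suppose that $4$ divides $\gcd(n,d,k)$, and let $C$ be a complex elliptic curve with transcendental $j$-invariant. Then there is no $m\geq0$ for which $G(\alpha;n,N,k)\times\PP^m$, with trivial action on $\PP^m$, is $\Aut(C,N)$-equivariantly birational to a projective space with an action of $\Aut(C,N)$.}

\medskip
So no rationality construction depending only on the pair $(C,N)$ can cover all types $(n,d,k)$. We do not, however, decide whether $G(\alpha;n,N,k)$ is always rational over an algebraically closed field, which is the setting of \cite{ln2}; see Remark \ref{open}.

Section 2 lists the facts on Brauer groups that we use. In section 3 we study the Brauer class $\psi$ which obstructs a universal family, and construct points where it has a prescribed value. Section 4 contains the main observation. Suppose that $C$ degenerates to a polygon on which the Galois group acts through the full dihedral group. Then, as long as this action is preserved, every value of $\psi$ over a complete discretely valued field is split by one fixed dihedral extension. In section 5 we show that this forces $2\psi$, after a base change, to take the same value at the two ends of a rational curve. In section 6 we find two points where the values differ, and prove the theorems.

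The use of the class $\psi$ in the birational study of moduli spaces of bundles goes back to King and Schofield \cite{ks}; see also Hoffmann \cite{ho}. The residue argument of Lemma \ref{constant} is classical. Arguments of this kind appear in Saltman's work on generic crossed products \cite{sa2} and in that of Florence and Reichstein on forms of $\overline{M}_{0,n}$ \cite{fr}. Section 5 is modelled on the specialization of $R$-equivalence \cite{ko}, and degenerations with a Galois action were used by Hassett and Tschinkel \cite{hat} to obstruct stable rationality of intersections of two quadrics. What is new here is Proposition \ref{rigid}, which produces the fixed splitting field. It allows us to work without any model or compactification of the moduli space.

\section{Brauer groups}

We need the following standard facts (see \cite{cts}, \cite{gs} and \cite[Chapter XII]{se}). For an extension $F'/F$, the kernel of $\Br(F)\ra\Br(F')$ is denoted by $\Br(F'/F)$.

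\begin{itemize}
\item[(B1)] Let $F$ have characteristic $0$. A {\it twisted action} on a non-zero finite-dimensional $\bar F$-vector space $W$ is a continuous family of $g$-semilinear automorphisms $\phi_g$, $g\in\Gal(\bar F/F)$, with $\phi_g\phi_{g'}=c(g,g')\phi_{gg'}$ and $c(g,g')\in\bar F^*$. Its {\it class} is $b=[c]\in\Br(F)$. The endomorphisms commuting with all $\phi_g$ form a central simple $F$-algebra $A$ with $A\otimes\bar F=\End(W)$, and we normalize signs so that $[A]=b$. A twisted action of class $b$ exists on $W$ if and only if the index of $b$ divides $\dim W$. If the index also divides $k\leq\dim W$, then the subspaces preserved by all $\phi_g$ are Zariski dense in $\Gr(k,W)$.

\item[(B2)] Let $F$ be a complete discretely valued field with ring of integers $\cO_F$ and residue field $\kappa$. Central simple $\kappa$-algebras lift to Azumaya algebras over $\cO_F$, and $\Br(\kappa)\simeq\Br(\cO_F)\subset\Br(F)$. If $F'/F$ is a finite unramified Galois extension with group $H$ and residue field $\kappa'$, then a uniformizer determines an isomorphism
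$$
\Br(F'/F)\simeq\Br(\kappa'/\kappa)\oplus\Hom(H,\QQ/\ZZ),
$$
whose second component is the residue map.

\item[(B3)] Let $X$ be a regular integral noetherian scheme of dimension at most $2$ on which $2$ is invertible. Then $\Br(X)$ injects into the Brauer group of the function field. A $2$-primary class of the function field lies in $\Br(X)$ if and only if its residues at all points of codimension one vanish. Moreover $\Br(\PP^1_\kappa)=\Br(\kappa)$ for any field $\kappa$.

\item[(B4)] Let $Y$ be a smooth projective geometrically integral variety over a field $\kappa$. If every Galois-invariant class in $\Pic(Y_{\kappa^{\rm sep}})$ comes from a line bundle on $Y$, then $\Br(\kappa)\ra\Br(\kappa(Y))$ is injective.
\end{itemize}

We also use Gauss valuations. Let $(K,v)$ be a complete discretely valued field and $\lambda\in\QQ$. The formula
$$
v_\lambda\Big(\sum a_it^i\Big)=\min_i\,\big(v(a_i)+i\lambda\big)
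$$
defines a discrete valuation on $K(t)$. We denote the completion by $K(t)_\lambda$. If $M/K$ is a finite Galois extension, then
\begin{equation}\label{gauss}
M\otimes_K K(t)_\lambda = M(t)_\lambda,
\end{equation}
and in particular the left hand side is a field. Indeed, $\Gal(M/K)$ permutes the extensions of $v_\lambda$ to $M(t)$ transitively and fixes the Gauss valuation, so the extension is unique.

\section{The Brauer class of $G_0(n,N,k)$}

In this section $K$, $C$ and $N$ are arbitrary. The construction of the moduli spaces by geometric invariant theory \cite{kn} works over $K$ and commutes with field extensions. We write
$$
G=G_0(n,N,k)
$$
for the moduli space with $\alpha$ small and positive. The bundles occurring in $G$ are semistable.

By \cite[section 4, in particular Theorem 4.4]{ln1}, a general point of $G(\alpha;n,N,k)$ belongs to $G$, and conversely. (The case of fixed determinant follows from that of varying determinant, because the translations of $C_{\bar K}$ act transitively on $\Pic^d$.) The common open subset is defined over $K$. Hence $G(\alpha;n,N,k)$ is birational to $G$ over $K$, and it is enough to study $G$.

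Stable coherent systems have only scalar automorphisms. So the spaces $\PP(H^0(E))$ are the fibres of a Severi--Brauer scheme over $G$. Let
$$
\psi\in\Br(G)
$$
be its class. Its value at a point $x\in G(F)$, where $F$ is an extension of $K$, has the following description. The point $x$ is represented by a coherent system $(E,V)$ on $C_{\bar F}$ which is isomorphic to all its Galois conjugates. So the action of $g\in\Gal(\bar F/F)$ on $C_{\bar F}$ lifts to a semilinear automorphism $\phi_g$ of $(E,V)$, unique up to a scalar. The $\phi_g$ give a twisted action, whose class is $\psi(x)$.

\begin{lem}\label{period}
The class $\psi(x)$ is killed by $\gcd(n,d,k)$.
\end{lem}

\begin{proof}
The $\phi_g$ act on $V$ and on $H^0(E)$, which have dimensions $k$ and $d$. The $\det\phi_g$ give a twisted action of class $n\psi(x)$ on the line $\Hom(N,\det E)$. Now apply (B1).
\end{proof}

The next proposition is an instance of a familiar argument with extensions (compare \cite{ho}).

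\begin{prop}\label{unirat}
The variety $G$ is geometrically irreducible and unirational over $K$. If $\gcd(n,d,k)=1$, it is stably rational over $K$.
\end{prop}

\begin{proof}
Put $B=(N^{-1})^{\oplus(n-1)}$. Let $P\ra G$ be the Severi--Brauer scheme with fibres $\PP(\Hom(B,E))$; its class is $\psi$. The bundle $E\otimes N$ is semistable of slope greater than $1$, hence globally generated. So a general homomorphism $B\ra E$ gives an exact sequence
$$
0\ra B\ra E\ra N^n\ra 0,
$$
which does not split since $E$ is semistable. Such homomorphisms form an open subset $P^0$ of $P$ meeting every fibre.

The isomorphism class of $E$ together with the map $B\ra E$ amounts to a point of $\PP(\Ext^1(N^n,B))$. Since $\Hom(N^n,B)=0$ and the sequence does not split, the only automorphism of $E$ which is the identity on $B$ is the identity. On the open subset of $\PP(\Ext^1(N^n,B))$ where $E$ is semistable, the universal extension provides a vector bundle with fibres $H^0(E)$. An open subset of its Grassmann bundle of $k$-planes maps to $P^0$ by a $K$-morphism which is bijective on geometric points.

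Hence $P$ is geometrically irreducible and $K$-rational, which gives the first assertion. If $\gcd(n,d,k)=1$, then $\psi$ vanishes at the generic point by Lemma \ref{period}. So $P$ is birational to the product of $G$ and a projective space.
\end{proof}

We now construct points at which $\psi$ takes a given value.

\begin{prop}\label{dense}
Suppose that $N\simeq\cO_C(sD)$, where $D$ is a closed point of $C$ with residue field $L$. Let $b\in\Br(L/K)$ be a class whose index divides both $n$ and $k$. Then the points $x\in G(K)$ with $\psi(x)=b$ are Zariski dense in $G$.
\end{prop}

\begin{proof}
Choose an $n$-dimensional $\bar K$-vector space $W$ with a twisted action $(\phi_g)$ of class $b$, and let $A$ be the associated algebra. Fix a $K$-algebra isomorphism $\widehat{\cO}_{C,D}\simeq L[[z]]$ and an isomorphism $A\otimes_KL\simeq M_n(L)$. Put $R=L\otimes_K\bar K$, a finite product of copies of $\bar K$.

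The completion along $D$ of the trivial bundle $W\otimes\cO$ on $C_{\bar K}$ is $\Lambda=W\otimes_{\bar K}R[[z]]$. The group $\GL_n(R((z)))$ acts on $\Lambda[z^{-1}]$ by means of the isomorphism $\End(W)\otimes_{\bar K}R\simeq M_n(R)$. For $\gamma$ in this group, let $E_\gamma$ be the bundle which equals $W\otimes\cO$ outside $D$ and has completion $\gamma\Lambda$ along $D$. If $\det\gamma=z^{-s}$, then $\det E_\gamma\simeq N$. If $\gamma\in\GL_n(L((z)))$, then $\gamma$ commutes with the $\phi_g$, so the $\phi_g$ act on $E_\gamma$.

Let $U\subset G$ be a non-empty open subset, and choose $(E,V)\in U(\bar K)$. A bundle with trivial determinant on a smooth affine curve is trivial. So we can identify $E$ with $W\otimes\cO$ outside $D$, in such a way that the induced trivialization of $\det E\simeq\cO(sD)$ is the standard one. Then $E\simeq E_\gamma$ for some $\gamma$ with $\det\gamma=z^{-s}$. Since $R((z))$ is a product of fields, we can write
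\begin{equation}\label{elem}
\gamma=e_{i_1j_1}(a_1)\cdots e_{i_mj_m}(a_m)\cdot{\rm diag}(z^{-s},1,\ldots,1)
\end{equation}
with elementary matrices $e_{ij}(a)$ and $a_1,\ldots,a_m\in R((z))$. Truncating these series at a high order does not change $\gamma\Lambda$. So we may suppose that they are Laurent polynomials.

Now let the coefficients of these Laurent polynomials vary. We obtain a family of bundles with determinant $N$, parametrized by an affine space $R^l$ over $\bar K$. The parameters for which $E_\gamma$ is semistable and underlies a point of $U$ form an open subset. Indeed, they are the image of an open subset of a Grassmann bundle over the semistable locus. This subset is non-empty by construction, so it meets the Zariski dense subset $L^l$ of $R^l$.

For such a parameter, the $\phi_g$ act on $E_\gamma$, and hence on $H^0(E_\gamma)$. The subspaces $V'$ with $(E_\gamma,V')\in U$ form a non-empty open subset of $\Gr(k,H^0(E_\gamma))$. By (B1), one of them is preserved by all the $\phi_g$. It defines a point $x\in U(K)$ with $\psi(x)=b$.
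\end{proof}

\section{Coherent systems on a twisted Tate curve}

\subsection{The set up}\label{setup}
Write
$$
d=rs\quad\mbox{with}\quad r\geq3\quad\mbox{and}\quad\gcd(s,n)=1.
$$
The main case is $r=d$, $s=1$. Let $(K,v)$ be a complete discretely valued field of characteristic $0$, and let $q\in K^*$ with $v(q)>0$. Let $C_0$ be the Tate curve with parameter $q^r$. For every complete discretely valued extension $F$ of $K$ there is a Galois-equivariant isomorphism of groups \cite{ta}
$$
C_0(\bar F)\simeq\bar F^*/q^{r\ZZ}.
$$
The maps
$$
\rho:z\mapsto qz,\qquad\sigma:z\mapsto z^{-1}
$$
are $K$-automorphisms of the curve $C_0$. They generate a dihedral group $\Gamma$ of order $2r$, which preserves the divisor
$$
D_0=[1]+[q]+\cdots+[q^{r-1}].
$$

Let $M/K$ be a Galois extension together with an isomorphism $\Gal(M/K)\simeq\Gamma$. We define $(C,D)$ to be the corresponding twist of $(C_0,D_0)$, and put
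$$
N=\cO_C(sD).
$$
Thus $C_M=(C_0)_M$, and an element $g\in\Gal(\bar F/F)$ with image $\gamma\in\Gamma$ acts on $C(\bar F)=\bar F^*/q^{r\ZZ}$ by $z\mapsto\gamma(g(z))$. The divisor $D$ is a closed point of degree $r$, with residue field $L=M^{\langle\sigma\rangle}$.

\subsection{A splitting field for $\psi$}
The following proposition holds at every point of $G$, and the extension $M$ does not depend on the point.

\begin{prop}\label{rigid}
Let $F$ be a complete discretely valued extension of $K$ such that $MF=M\otimes_KF$ is a field. Then $\psi(x)\in\Br(MF/F)$ for every $x\in G(F)$.
\end{prop}

\begin{proof}
The map $z\mapsto v(z)/v(q)$ is a homomorphism $\bar F^*/q^{r\ZZ}\ra\QQ/r\ZZ$. By Abel's theorem its linear extension to divisors vanishes on principal divisors. So it defines a homomorphism
$$
\nu:\Pic(C_{\bar F})\ra\QQ/r\ZZ.
$$
The usual Galois action on $\bar F$ preserves $v$. Hence, if $g\in\Gal(\bar F/F)$ has image $\rho^j$ in $\Gamma$, then
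\begin{equation}\label{shift}
\nu(g\xi)=\nu(\xi)+j\deg\xi\qquad\mbox{for all }\xi\in\Pic(C_{\bar F}).
\end{equation}

Let $(E,V)$ represent $x$, and put $h=\gcd(n,d)$. The bundle $E$ is semistable, so it has $h$ Jordan--H\"older factors $E_1,\ldots,E_h$, each stable of rank $n/h$ and degree $d/h$ (see \cite{at}, \cite{tu}). The group $\Gal(\bar F/F)$ permutes their isomorphism classes.

Since $MF$ is a field, some element of this group has image $\rho$. By \eqref{shift}, the set
$$
\{\nu(\det E_1),\ldots,\nu(\det E_h)\}\subset\QQ/r\ZZ
$$
is therefore invariant under translation by $d/h$. As $s$ is prime to $h$, the integer $h$ divides $r$, and $d/h=s\cdot r/h$ has order exactly $h$ in $\ZZ/r\ZZ$. It follows that the $h$ elements $\nu(\det E_i)$ are distinct.

In particular the $E_i$ are pairwise non-isomorphic. So $\Hom(E_i,E_j)=\Ext^1(E_i,E_j)=0$ for $i\neq j$, and
$$
E=E_1\oplus\cdots\oplus E_h
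$$
with uniquely determined summands.

Now let $g\in\Gal(\bar F/MF)$. By \eqref{shift} with $j=0$, it preserves $\nu$, so it fixes the isomorphism class of $E_1$. Hence $\phi_g$ preserves the summand $E_1$. The origin of $C_0$ is an $MF$-rational point of $C$. So we obtain twisted actions of class $\psi(x)_{MF}$ both on the fibre of $E_1$ at this point and on $H^0(E_1)$. These spaces have the coprime dimensions $n/h$ and $d/h$. By (B1), $\psi(x)_{MF}=0$.
\end{proof}

\section{Brauer classes on the projective line}

By a biquadratic extension we mean a Galois extension with group $(\ZZ/2\ZZ)^2$.

\begin{lem}\label{constant}
Let $\kappa'/\kappa$ be a biquadratic extension of fields of characteristic different from $2$. If $b\in\Br(\kappa'(u)/\kappa(u))$, then $2b\in\Br(\kappa)$.
\end{lem}

\begin{proof}
The class $b$ is killed by $4$. Over the completion of $\kappa(u)$ at any closed point of $\PP^1_\kappa$, it is split by an unramified extension whose Galois group is killed by $2$. By (B2), all residues of $2b$ vanish. Now apply (B3).
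\end{proof}

The classes given by Proposition \ref{rigid} are split by a constant extension only after completion. The next proposition shows that this is enough.

\begin{prop}\label{ends}
Let $K$ be a complete discretely valued field whose residue field $\kappa$ has characteristic different from $2$, and let $M/K$ be an unramified biquadratic extension. Let $Z_0\subset\PP^1_K$ be a finite set of closed points not containing $0$ or $\infty$, and let $b\in\Br(\PP^1_K\setminus Z_0)$ be a $2$-primary class. Suppose that $b$ vanishes in $\Br(M(t)_\lambda)$ for every $\lambda\in\QQ$. Then
$$
2b(0)=2b(\infty)\quad\mbox{in }\Br(K).
$$
\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer, with $v(\pi)=1$. We first choose a model of $\PP^1_K$.

On $\PP^1_{\cO_K}$, the section $0$, the special fibre and the section $\infty$ form a chain of three curves. Label each curve by the orders of $t$ and $\pi$ along it; the labels are $(1,0)$, $(0,1)$ and $(-1,0)$. Blowing up a node of the chain inserts a new curve, whose label is the sum of the labels of its neighbours. By the Euclidean algorithm, any coprime pair $(a,c)$ with $c>0$ appears after finitely many such steps. The curve with this label is a projective line over $\kappa$ with coordinate $t^c/\pi^a$. It meets each of its neighbours in a $\kappa$-rational point, and its valuation is equivalent to $v_{a/c}$.

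Blow up until each of the numbers $v(t(y))$, $y\in Z_0$, occurs as the ratio $a/c$ of a label. Let $\cX$ be the resulting regular model and $B_1,\ldots,B_m$ the components of its special fibre, in order from $0$ to $\infty$. Let $Z$ be the closure of $Z_0$ in $\cX$. If a closed point $y\neq0,\infty$ of $\PP^1_K$ specializes to a node of the chain, then $v(t(y))$ lies strictly between the ratios of the two adjacent labels. Hence $Z$ contains none of the nodes. In particular it is disjoint from the sections $0$ and $\infty$.

Let $\kappa'$ be the residue field of $M$. The completion of $K(t)$ along $B_i$ is one of the fields $K(t)_\lambda$, and $M(t)_\lambda$ is an unramified biquadratic extension of it with residue field $\kappa'(B_i)$. By the hypothesis and (B2), the image of $b$ in $\Br(K(t)_\lambda)$ corresponds to a pair
$$
(b_i,\chi_i)\in\Br(\kappa'(B_i)/\kappa(B_i))\oplus\Hom((\ZZ/2\ZZ)^2,\QQ/\ZZ).
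$$
Since $2\chi_i=0$, the class $2b$ has no residue along $B_i$, and its reduction is $2b_i$. By Lemma \ref{constant}, this reduction is a constant class $c_i\in\Br(\kappa)$.

By (B3), $2b$ extends to an element of $\Br(\cX\setminus Z)$, whose restriction to $B_i\setminus Z$ is $c_i$. Evaluating at the nodes $B_i\cap B_{i+1}$ gives $c_1=\cdots=c_m$. Restricting to the two sections, we see that $2b(0)$ and $2b(\infty)$ lie in $\Br(\cO_K)$ and reduce to $c_1$ and $c_m$ respectively. By (B2) they are equal.
\end{proof}

\section{Birational type of $G(\alpha;n,N,k)$}

From now on suppose that $4$ divides $\gcd(n,d,k)$. In the notation of section \ref{setup}, $s$ is then odd and $4$ divides $r$. Consider the subgroup
$$
H=\{1,\ \rho^{r/2},\ \rho\sigma,\ \rho^{r/2+1}\sigma\}\simeq(\ZZ/2\ZZ)^2
$$
of $\Gamma$. Identify $\Gamma/\langle\sigma\rangle$ with $\ZZ/r\ZZ$. The non-trivial elements of $H$ act by
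$$
i\mapsto i+\frac r2,\qquad i\mapsto1-i,\qquad i\mapsto\frac r2+1-i.
$$
Since $r$ and $r/2$ are even, none of these maps has a fixed point. So {\it $H$ acts freely on $\Gamma/\langle\sigma\rangle$}.

\begin{lem}\label{algebra}
Let $\tilde\kappa/\kappa$ be a Galois extension with group $\Gamma$, and let $\kappa_\sigma$ and $\kappa_H$ be the fixed fields of $\sigma$ and $H$. There exist a regular extension $\kappa'/\kappa$ and a central simple $\kappa'$-algebra $A$ of degree $4$ such that\\
\emph{(1)} $A$ is split by $\kappa_\sigma\kappa'$;\\
\emph{(2)} $2[A]$ is non-zero in $\Br(\kappa_H\kappa')$.
\end{lem}

\begin{proof}
Let $\ZZ/4\ZZ$ permute four variables $x_1,\ldots,x_4$ cyclically, and put $\kappa_0=\kappa(x_1,\ldots,x_4)^{\ZZ/4\ZZ}(y)$. This is a regular extension of $\kappa$. Let $A_0$ be the cyclic algebra over $\kappa_0$ defined by the extension $\kappa(x_1,\ldots,x_4,y)$ and the element $y$. Its residue at $y=0$ has order $4$, and this remains true over $\kappa_H\kappa_0$. So $[A_0]$ has order $4$ in $\Br(\kappa_H\kappa_0)$.

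Let $Y$ be the Weil restriction from $\kappa_\sigma\kappa_0$ to $\kappa_0$ of the Severi--Brauer variety of $A_0\otimes\kappa_\sigma\kappa_0$. It is a form of $(\PP^3)^r$. Put $\kappa'=\kappa_0(Y)$ and $A=A_0\otimes\kappa'$. Then $\kappa'/\kappa$ is regular. The generic point of $Y$ gives a point of the Severi--Brauer variety over $\kappa_\sigma\kappa'$, which proves (1).

Since $H$ acts freely on $\Gamma/\langle\sigma\rangle$, we have $\kappa_\sigma\otimes_\kappa\kappa_H\simeq\tilde\kappa^{\,r/4}$. So over $\kappa_H\kappa_0$ the variety $Y$ is a product of $r/4$ Weil restrictions along the extension $\tilde\kappa\kappa_0/\kappa_H\kappa_0$ of degree $4$. The invariant part of its geometric Picard group is generated by the classes $\cO(1,1,1,1)$ of these factors.

The Segre map embeds each factor in the Severi--Brauer variety of the corestriction of $A_0\otimes\tilde\kappa\kappa_0$. This corestriction has class $4[A_0]=0$, so its Severi--Brauer variety is a projective space. Hence each of the generators comes from a line bundle. By (B4), the map $\Br(\kappa_H\kappa_0)\ra\Br(\kappa_H\kappa')$ is injective, which proves (2).
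\end{proof}

\begin{theorem}\label{local}
Suppose that $4$ divides $\gcd(n,d,k)$. Let $K$, $M$, $C$ and $N$ be as in section \ref{setup}. Suppose that the residue characteristic of $K$ is not $2$ and that $M/K$ is at most tamely ramified. Then $G(\alpha;n,N,k)$ is not retract rational over $K$.
\end{theorem}

\begin{proof}
Retract rationality is a birational invariant and is preserved by field extensions. So we may work with $G$, and we may replace $K$ by any complete discretely valued extension $K'$ for which $M\otimes_KK'$ is a field. We do this twice.

First let $e$ be the ramification index of $M/K$, and normalize $v$ by $v(K^*)=\ZZ$. By \eqref{gauss} we may take $K'=K(t)_{1/e}$. This has ramification index $e$ over $K$, so $MK'/K'$ is unramified by Abhyankar's lemma. We can therefore suppose that $M/K$ is unramified.

Next apply Lemma \ref{algebra} to the residue extension of $M/K$. Choose a complete discretely valued extension $K'$ of $K$ with the same uniformizer and with residue field $\kappa'$ (see \cite[Theorem 29.1]{ma}). Since $\kappa'/\kappa$ is regular, $M\otimes_KK'$ is a field. Replace $K$ by $K'$, and lift the algebra $A$ by (B2). We obtain a class $b\in\Br(K)$ of index dividing $4$ such that
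\begin{equation}\label{nonzero}
b\in\Br(L/K)\qquad\mbox{and}\qquad 2b\neq0\ \mbox{ in }\Br(M^H).
\end{equation}

Suppose that $G$ is retract rational. Then there are morphisms $U\ra U'\ra U$ whose composite is the identity, where $U$ is dense and open in $G$ and $U'$ is open in an affine space. By Proposition \ref{dense} there are points $x,y\in U(K)$ with
$$
\psi(x)=b\qquad\mbox{and}\qquad\psi(y)=0.
$$
The line joining their images in $U'$ gives a morphism
$$
f:\PP^1_K\setminus Z_0\ra G,\qquad f(0)=x,\quad f(\infty)=y,
$$
where $Z_0$ is a finite set of closed points.

Let $\lambda\in\QQ$. By \eqref{gauss}, Proposition \ref{rigid} applies to the field $F=K(t)_\lambda$ and the point of $G(F)$ defined by $f$. It shows that $f^*\psi$ vanishes in $\Br(M(t)_\lambda)$.

Now extend scalars to $M^H$. The extension $M/M^H$ is unramified and biquadratic, so Proposition \ref{ends} applies to the $2$-primary component of $f^*\psi$. Its values at $0$ and $\infty$ are $b$ and $0$. We conclude that $2b=0$ in $\Br(M^H)$, which contradicts \eqref{nonzero}.
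\end{proof}

\begin{theorem}\label{generic}
Suppose that $4$ divides $\gcd(n,d,k)$. Let $C$ be the generic elliptic normal curve of degree $d$, defined over $K=\CC(\cH_d)$, and let $N=\cO_C(1)$. Then $G(\alpha;n,N,k)$ is unirational over $K$, but not retract rational over $K$. In particular it is not stably rational over $K$.
\end{theorem}

\begin{proof}
Unirationality is Proposition \ref{unirat}. Take $r=d$, and let $\tilde\kappa$ be the function field of a faithful complex representation of $\Gamma$. Put
$$
K_1=\tilde\kappa^{\Gamma}((q)),\qquad M=\tilde\kappa((q)),
$$
and let $(C_1,N_1)$ be the pair over $K_1$ constructed in section \ref{setup}.

Embed $C_1$ in $\PP^{d-1}$ by a basis of $H^0(N_1)$, and move it by a matrix whose entries $t_{ij}$ are independent variables. We obtain a point of $\cH_d$ with values in $K_1(t_{ij})$. The closure of its image is invariant under $\PGL_d(\CC)$. It also dominates the $j$-line, since $j(C_1)\notin\CC$. The fibres of $\cH_d$ over the $j$-line are single orbits of $\PGL_d(\CC)$. So our point lies over the generic point of $\cH_d$, and defines an embedding of $K$ in $K_1(t_{ij})$.

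Let $K_2$ be the completion of $K_1(t_{ij})$ for the Gauss valuation with all $v(t_{ij})=0$. Over $K_2$ the pairs $(C,N)$ and $(C_1,N_1)$ are isomorphic, and $M\otimes_{K_1}K_2$ is an unramified field extension of $K_2$. By Theorem \ref{local}, the moduli space is not retract rational over $K_2$. Hence it is not retract rational over $K$.
\end{proof}

\begin{cor}\label{arith}
Suppose that $4$ divides $\gcd(n,d,k)$. There is a pair $(C,N)$ over $K$ for which $G(\alpha;n,N,k)$ is not retract rational over $K$ in each of the following cases:\\
\emph{(1)} $K=\QQ_p$ with $p\equiv-1\bmod d$;\\
\emph{(2)} $K=\QQ$ and $\gcd(n,d/4)=1$, for example $(n,d,k)=(4,12,4)$.
\end{cor}

\begin{proof}
(1) The splitting field of $X^d-p$ over $\QQ_p$ is tamely ramified, with dihedral Galois group of order $2d$. Apply Theorem \ref{local} with $r=d$ and $q=p$.

(2) Take $r=4$. On the elliptic curve
$$
C_0:\quad y^2+xy-3y=x^3-3x^2,
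$$
of discriminant $3^4\cdot7^2$, the point $P=(0,0)$ has order $4$, and $2P=(3,0)$. Translation by $P$ and multiplication by $-1$ generate a dihedral group $\Gamma$ of order $8$. Let $(C,D)$ be the twist of $(C_0,\langle P\rangle)$ by the dihedral extension $\QQ(\sqrt[4]{3},\sqrt{-1})$, and put $N=\cO_C(\frac d4D)$.

The reduction of $C_0$ modulo $3$ is the split nodal cubic $y^2+xy=x^3$. So $C_0$ is a Tate curve over $\QQ_3$, with component group $\ZZ/4\ZZ$. The point $2P$ reduces to the node, so $P$ generates the component group. Hence one of $\pm P$ is represented by an element $q$ of valuation $1$, and the Tate parameter is $q^4$. Finally $\QQ_3(\sqrt[4]{3},\sqrt{-1})$ is tamely ramified of degree $8$ over $\QQ_3$. So Theorem \ref{local} applies over $\QQ_3$, and the assertion over $\QQ$ follows.
\end{proof}

\begin{theorem}\label{equiv}
Suppose that $4$ divides $\gcd(n,d,k)$, and let $C$ be a complex elliptic curve with transcendental $j$-invariant. Then there is no $m\geq0$ for which $G(\alpha;n,N,k)\times\PP^m$, with trivial action on $\PP^m$, is $\Aut(C,N)$-equivariantly birational to a projective space with an action of $\Aut(C,N)$.
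\end{theorem}

\begin{proof}
Suppose that such a birational map exists. Together with $C$, $N$ and the group actions, it is defined over a finitely generated subfield of $\CC$. Let $C_0$ be the Tate curve with parameter $q^d$ over $\CC((q))$. Both $j(C)$ and $j(C_0)$ are transcendental over $\QQ$. So we can embed our subfield in the algebraically closed field $\Omega=\bigcup_l\CC((q^{1/l}))$ in such a way that $j(C)$ goes to $j(C_0)$.

Over $\Omega$, any two line bundles of degree $d$ differ by a translation. So $(C,N)$ becomes isomorphic to $(C_0,\cO(D_0))$, whose automorphism group contains $\Gamma$. We obtain a $\Gamma$-equivariant birational map from $G(\alpha;n,\cO(D_0),k)\times\PP^m$ to a projective space, defined over $\CC((q^{1/l}))$ for some $l$.

Let $\tilde\kappa$ be as in the proof of Theorem \ref{generic}, and twist this map by the extension $\tilde\kappa((q^{1/l}))$ of $K=\tilde\kappa^\Gamma((q^{1/l}))$. The twist of the moduli space is the moduli space of the twisted pair. Its product with $\PP^m$ is thus birational over $K$ to a Severi--Brauer variety. By Proposition \ref{unirat} this variety has a $K$-point, so it is a projective space. Hence the twisted moduli space is stably rational over $K$, contradicting Theorem \ref{local}.
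\end{proof}

\begin{rem}\label{open}
The curves in Theorem \ref{local} have no rational point, and the proof uses the Galois action in an essential way. It gives no information on the rationality of $G(\alpha;n,N,k)$ over $\bar K$. Nor does it extend to odd primes, since a dihedral group contains a subgroup $(\ZZ/p\ZZ)^2$ only for $p=2$. We do not know whether Theorem \ref{generic} holds whenever $\gcd(n,d,k)$ is divisible by the square of a prime.
\end{rem}

\end{document}
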